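\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\k{\Bbbk}
\def\one{{\sf 1}}
\def\K{{\mathfrak K}}
\def\F{{\mathbb F}}
\def\D{{\mathbb D}}
\def\edg{{\rm edg}}
\def\dn{{\downarrow}}
\def\up{{\uparrow}}
\def\ot{\otimes}

\title{Koszulity for operadic categories of graphs\\ by contracting one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this note is to give a short, self-contained proof of the theorem of Batanin and Markl that the operads governing modular operads, cyclic operads, ordinary operads and wheeled properads are Koszul. We show that composition with the generator attached to a single edge is a quasi-isomorphism between components of the dual dg operad, because its cokernel is filtered by cones. One argument covers all four cases, and also yields the quadratic presentations.
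\end{abstract}

\tableofcontents

\section*{Introduction}

Since the work of Ginzburg and Kapranov~\cite{GiK}, the usual way to resolve a quadratic operad has been to prove that it is Koszul. Batanin and Markl~\cite{BM1,BM2} extended this method to operads over operadic categories. In their setting modular operads, cyclic operads, ordinary operads and wheeled properads are the algebras over the terminal operads of four categories of graphs, {\tt ggGrc}, {\tt Tr}, {\tt RTr} and {\tt Whe}. Their main result \cite[Theorem~9.6]{BM2} says that these terminal operads are Koszul. We reprove it as Theorem~\ref{main}, taking only definitions from their papers.

The component of the dual dg operad at a graph $\Gamma$ has a basis indexed by families of nested connected subgraphs, and the differential adds one subgraph in all possible ways. Fix an edge $e$, and sort the families by their smallest member $T$ containing $e$. Those with $T=\{e\}$ span the complex of $\Gamma/e$. For any other $T$, a connected component of $T\setminus\{e\}$ can be freely added to the family or removed from it, so these families cancel in pairs. The homology is thus unchanged when an edge is contracted, and for a graph without edges it is the ground field. This is the whole homological content of the proof.

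Several earlier proofs deal with the same complex. Batanin and Markl rely on the minimal models of Batanin, Markl and Obradovi\'c~\cite{BMO}. There the complex is identified with the cellular chains of a suitably oriented convex polytope, a graph associahedron in the sense of~\cite{CD}. Ward~\cite{W} had treated modular operads by induction, with an explicit chain homotopy comparing a graph to the graph with an edge deleted. A Gr\"obner basis approach is due to Stoeckl~\cite{S}, and reconnectads~\cite{DKL} give a parallel theory. Coron, Ferroni and Li~\cite{CFL} prove the stronger combinatorial property of vertex decomposability for a large class of nested set complexes.

The simplest earlier proof we know is that of Kaufmann and Ward~\cite{KW}, which applies more generally to cubical Feynman categories. They filter by the size of the outermost operation and compute the first page of the spectral sequence by induction on the smaller operations. They then identify that page, with its differential, with the chain complex of a simplex. We also use a filtration, but every quotient above the bottom step is a cone. We therefore need no K\"unneth formula, no computation of a further page, and no comparison with a simplex or any other polytope.

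The description of free operads by nested subgraphs is that of~\cite{W,BMO}, and twisting by the determinant goes back to~\cite{GeK}. Exterior face rings, and the cancellation of faces against a cone point, are standard in combinatorial topology. What we add is the choice of the filtration and of the cone points in Proposition~\ref{edge}.

\subsection*{Plan of the paper}

Section~\ref{s:rec} recalls graphs and their operads, and Section~\ref{s:free} constructs free operads. In Section~\ref{s:cobar} the cobar differential is rewritten as multiplication by one element of an exterior algebra, which takes care of the signs. Section~\ref{s:edge} contains the cancellation argument, and Section~\ref{s:koszul} the theorem. The Appendix compares our notation with that of~\cite{BM2}.

\bigskip
\noindent{\bf Conventions.}
We work with graded vector spaces over a field $\k$ and use the Koszul sign rule. Differentials have degree $-1$, and $\up$, $\dn$ raise and lower degrees by one. As in~\cite[Section~9]{BM2}, linear duals keep their degrees. Operads are strictly unital $1$-connected Markl operads. The assumption $\operatorname{char}\k=0$ of~\cite{BM2} will not be used.

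\section{Recollections}\label{s:rec}

The objects of the four operadic categories carry auxiliary linear orders, on which strictly unital operads do not depend. In this section we give the definitions with these orders omitted. The translation is checked in Appendix~\ref{app}.

\subsection{Graphs}

Fix one of the categories {\tt ggGrc}, {\tt Tr}, {\tt RTr}, {\tt Whe}. A \emph{graph} will mean, respectively, a genus-graded connected graph, a tree, a rooted tree, or an oriented connected graph. Graphs are finite and may have legs, which isomorphisms may permute. An \emph{edge} is always an internal edge, and $\edg(\Gamma)$ is the set of edges of $\Gamma$. A \emph{corolla} is a graph without edges.

\begin{definition}
A \emph{nest} of $\Gamma$ is a nonempty set of edges that forms a connected subgraph. It is \emph{proper} if it differs from $\edg(\Gamma)$. Two nests are \emph{separated} if they have no common vertex. They are \emph{compatible} if they are separated or one contains the other. A \emph{nesting} of $\Gamma$ is a set of pairwise compatible nests which has $\edg(\Gamma)$ as a member. By convention, a corolla has one nesting, the empty one.
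\end{definition}

A nest $T$ determines two graphs of the chosen type. The graph $\Gamma_T$ consists of the vertices of $T$ with all their half-edges; those that do not belong to edges of $T$ become legs. The graph $\Gamma/T$ is obtained by collapsing $T$ to a vertex. Roots and orientations are inherited, and the genus of the new vertex is the total genus of $\Gamma_T$. Thus $\edg(\Gamma_T)=T$ and $\edg(\Gamma/T)=\edg(\Gamma)\setminus T$. We write $e$ for the nest $\{e\}$.

\subsection{Markl operads}

\begin{definition}\label{operad}
A \emph{collection} is a functor from the groupoid of graphs with at least one edge to graded vector spaces. An \emph{operad} is a collection $M$, extended to corollas by the constant value $\k$, with degree $0$ maps
\[
\circ_T: M(\Gamma/T)\ot M(\Gamma_T)\longrightarrow M(\Gamma)
\]
natural in the pair $(\Gamma,T)$. One requires that $1\circ_{\edg(\Gamma)}a=a$ and
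\begin{subequations}
\begin{align}
(a\circ_{S\setminus T}b)\circ_T c&=a\circ_S(b\circ_T c)
&&\text{if } T\subsetneq S, \label{seq}\\
(a\circ_S b)\circ_T c&=(-1)^{|b||c|}(a\circ_T c)\circ_S b
&&\text{if $S$, $T$ are separated.} \label{par}
\end{align}
\end{subequations}
\end{definition}

Ideals and derivations are defined with respect to the operations $\circ_T$ in the usual way. The component-wise tensor product of two operads is an operad.

\begin{example}
The \emph{terminal operad} $\one$ has $\one(\Gamma)=\k$ and $1\circ_T1=1$. The \emph{determinant operad} $\K$ has as $\K(\Gamma)$ the top exterior power of the space spanned by the edges of $\Gamma$, each placed in degree $1$. Its composition is the exterior product, $\omega'\circ_T\omega''=\omega'\omega''$.
\end{example}

\section{Free Markl operads}\label{s:free}

In this section we describe free operads in terms of nestings. Let $T$ be a nest of $\Gamma$. For a nest $S$ of $\Gamma/T$, let $\tilde S$ be its preimage in $\Gamma$. That is, $\tilde S=S\cup T$ if $S$ meets the collapsed vertex, and $\tilde S=S$ otherwise.

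\begin{lemma}\label{split}
The nests of $\Gamma$ compatible with $T$ are the nests of $\Gamma_T$ and the nests $\tilde S$, each listed once. The rule $(N',N'')\mapsto\tilde N'\sqcup N''$ is a bijection from pairs of nestings of $\Gamma/T$ and $\Gamma_T$ to the nestings of $\Gamma$ containing $T$.
\end{lemma}

\begin{proof}
Since $T$ is connected, $S\mapsto\tilde S$ is a bijection onto the nests that strictly contain $T$ or are separated from it. Its inverse removes the edges of $T$. Taking preimages preserves and reflects both inclusion and separation. Finally, each $\tilde S$ is compatible with every nest contained in $T$.
\end{proof}

Let $N$ be a nesting and $T\in N$. The \emph{piece} $\Gamma_{N,T}$ is obtained from $\Gamma_T$ by collapsing the maximal members of $N$ strictly contained in $T$. These are pairwise separated and $T$ is connected, so each piece has an edge. Every edge of $\Gamma$ lies in exactly one piece, that of the smallest member of $N$ containing it.

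For a collection $A$ put
\begin{equation}\label{freeformula}
\F(A)(\Gamma):=\bigoplus_{N}\ \bigotimes_{T\in N}A(\Gamma_{N,T}),
\end{equation}
where $N$ runs over the nestings of $\Gamma$ and the tensor product is unordered. The pieces of $\tilde N'\sqcup N''$ are those of $N'$ together with those of $N''$, so juxtaposition of tensors defines operations $\circ_T$.

\begin{proposition}\label{free}
$\F(A)$ is the free operad on $A$.
\end{proposition}

\begin{proof}
Preimages compose, so the two sides of \eqref{seq}, and those of \eqref{par}, are the same tensor attached to the same nesting. Hence $\F(A)$ is an operad. It contains $A$ as the summands with $|N|=1$.

Let $\varphi:A\to M$ be a map of collections to an operad. Take a pure tensor $z$ attached to $N$, and a minimal member $T$ of $N$. Then $z=y\circ_Ta$, where $a\in A(\Gamma_T)$ and $y$ has one factor fewer than $z$. An operad map extending $\varphi$ must satisfy $\varphi(1)=1$ and
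\begin{equation}\label{rec}
\varphi(z)=\varphi(y)\circ_T\varphi(a).
\end{equation}
We take this as a recursive definition. Any other minimal member $S$ is separated from $T$, so $z=(w\circ_Sb)\circ_Ta=\pm(w\circ_Ta)\circ_Sb$. By induction, the two choices give
\[
(\varphi(w)\circ_S\varphi(b))\circ_T\varphi(a)
\quad\text{and}\quad
\pm(\varphi(w)\circ_T\varphi(a))\circ_S\varphi(b),
\]
which agree by \eqref{par}. So the extension is independent of choices, and therefore natural.

We prove $\varphi(y\circ_Sw)=\varphi(y)\circ_S\varphi(w)$ by induction on the number of factors of $w$. For one factor this is \eqref{rec}. Otherwise write $w=w'\circ_Ta$ with $T\subsetneq S$ minimal. Then \eqref{seq}, \eqref{rec} and the induction hypothesis give
\[
\varphi(y\circ_Sw)=\varphi\big((y\circ_{S\setminus T}w')\circ_Ta\big)
=\big(\varphi(y)\circ_{S\setminus T}\varphi(w')\big)\circ_T\varphi(a)
=\varphi(y)\circ_S\varphi(w).\qedhere
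\]
\end{proof}

\section{The cobar construction}\label{s:cobar}

Let $M$ be an operad with finite-dimensional components. Its \emph{dual dg operad} $\D(M)$ is the cobar construction of $M^*$, see \cite[Sections~8 and~9]{BM2}. It is the free operad on the collection $\dn M^*$, with the derivation $\partial$ given on generators by
\[
\partial(\dn c)=\sum_{T\text{ proper}}\circ_T(\dn\ot\dn)\,\delta_T(c),
\qquad c\in M(\Gamma)^*,
\]
where $\delta_T$ is the transpose of the composition $\circ_T$ of $M$.

Our aim here is to compute $C:=\D(\K)$. Identify $\K(\Gamma)^*$ with $\K(\Gamma)$ by setting $\langle\omega,\omega\rangle=(-1)^{\binom n2}$, where $\omega$ is the product of the $n$ edges of $\Gamma$ in any order. Since $\binom{p+q}2=\binom p2+\binom q2+pq$, the sign rule gives $\delta_T(\omega'\omega'')=\omega'\ot\omega''$. Hence
\begin{equation}\label{diff}
\partial(\dn\omega)=\sum_{T\text{ proper}}(-1)^{|\omega'|}\,\dn\omega'\circ_T\dn\omega'',
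\end{equation}
where in each term $\omega=\omega'\omega''$ with $\omega'\in\K(\Gamma/T)$ and $\omega''\in\K(\Gamma_T)$.

Let $\Lambda(\Gamma)$ be the exterior algebra on the edges of $\Gamma$, of degree $1$, and on symbols $x_T$ of degree $-1$, one for each nest, modulo the relations
\[
x_Sx_T=0\quad\text{for incompatible } S,T.
\]
For a nesting $N$, let $m_N$ be the product of all edges and of all $x_T$ with $T\in N$. It is nonzero, and is defined up to sign. Put $\theta_\Gamma:=\sum_Tx_T$, the sum over all nests.

\begin{proposition}\label{model}
$C(\Gamma)$ is isomorphic to the subspace of $\Lambda(\Gamma)$ with basis $\{m_N\}$, in such a way that $\partial$ becomes left multiplication by $-\theta_\Gamma$.
\end{proposition}

\begin{proof}
In \eqref{freeformula}, send $\bigotimes_{T\in N}\dn\omega_T$ to $\prod_{T\in N}x_T\omega_T$. This respects degrees and the sign rule, and maps the one-dimensional summand of $N$ onto $\k m_N$. The composition becomes $y\circ_Tw=\tilde y\,w$, where $\tilde y$ is obtained from $y$ by replacing each $x_S$ with $x_{\tilde S}$.

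Every $w\in C(\Gamma_T)$ is divisible by $x_T$, so it is annihilated by $x_S$ when $S$ is incompatible with $T$. By Lemma~\ref{split},
\[
\theta_\Gamma\,\tilde y\,w=(\tilde\theta_{\Gamma/T}+\theta_{\Gamma_T})\,\tilde y\,w
=(\theta_{\Gamma/T}\,y)\circ_Tw+(-1)^{|y|}\,y\circ_T(\theta_{\Gamma_T}w).
\]
So multiplication by $-\theta$ is a derivation, and it suffices to compare it with $\partial$ on a generator $\dn\omega=x_{\edg(\Gamma)}\omega$. For a proper nest $T$,
\[
-x_T\,x_{\edg(\Gamma)}\,\omega'\omega''
=(-1)^{|\omega'|}(x_{\edg(\Gamma)}\omega')(x_T\omega'')
=(-1)^{|\omega'|}\,\dn\omega'\circ_T\dn\omega''.
\]
The nest $\edg(\Gamma)$ contributes zero, so summing over $T$ gives \eqref{diff}.
\end{proof}

A generator of $C$ on a graph with $n$ edges has degree $n-1$. For a graph with a single edge $e$, we denote the generator $\dn e$ by $u$. It is a cycle of degree $0$. For a graph with two edges $e$ and $f$, formula \eqref{diff} reads
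\begin{equation}\label{two}
\partial\big(\dn(ef)\big)=u\circ_eu-u\circ_fu.
\end{equation}

\section{Contracting one edge}\label{s:edge}

We now come to the main step.

\begin{proposition}\label{edge}
For every edge $e$ of $\Gamma$, the map
\[
C(\Gamma/e)\longrightarrow C(\Gamma),\qquad y\longmapsto y\circ_eu,
\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The members of a nesting $N$ that contain $e$ form a nonempty chain. Let $t(N)$ be the smallest of them, and let $F_p$ be the span of the $m_N$ with $|t(N)|\le p$. Adding a nest can only shrink $t(N)$. So the $F_p$ form a finite filtration of $C(\Gamma)$ by subcomplexes, and
\[
F_p/F_{p-1}=\bigoplus_{T\ni e,\ |T|=p}Q_T,
\]
where the complex $Q_T$ has basis $\{m_N: t(N)=T\}$. By Lemma~\ref{split}, our map is an isomorphism onto $F_1$. It remains to show that $Q_T$ is acyclic for $T\ne\{e\}$.

Choose a connected component $P$ of the edge set $T\setminus\{e\}$. If $t(N)=T$, then each member of $N$ contains $T$, or is separated from $T$, or is a connected subset of $T\setminus\{e\}$. In all three cases it is compatible with $P$. As $e\notin P$, adding or removing $P$ does not change $t(N)$. Therefore
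\[
Q_T=Q'\oplus x_PQ',
\]
where $Q'$ is spanned by the $m_N$ with $P\notin N$, and multiplication by $x_P$ is injective on $Q'$.

Write $\theta_\Gamma=x_P+\theta'$, so that $\theta'$ preserves $Q'$. Let $z=a+x_Pb$ be a cycle, with $a,b\in Q'$. Then
\[
0=\theta_\Gamma z=\theta'a+x_P(a-\theta'b).
\]
Hence $a=\theta'b$, and $z=\theta_\Gamma b$ is a boundary.
\end{proof}

\begin{example}
Let $\Gamma$ be a path with consecutive edges $1,2,3$, and take $e=2$. We list its eleven nestings by their proper members, with arrows for the pairs that cancel.
\[
\begin{array}{c|c|l}
T&P&\text{nestings with } t(N)=T\\ \hline
2& &\{2\},\ \{2,12\},\ \{2,23\}\\
12&1&\{12\}\leftrightarrow\{1,12\}\\
23&3&\{23\}\leftrightarrow\{3,23\}\\
123&1&\emptyset\leftrightarrow\{1\},\quad \{3\}\leftrightarrow\{1,3\}
\end{array}
\]
The first row is the complex of $\Gamma/e$.
\end{example}

\begin{corollary}\label{resolution}
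Let $\rho:C\to\one$ be the operad map that sends each $u$ to $1$ and all other generators to $0$. Then $\rho$ is a component-wise quasi-isomorphism.
\end{corollary}

\begin{proof}
The map $\rho\partial$ vanishes on generators of degree $1$ by \eqref{two}, and on the other generators for degree reasons. By the Leibniz rule it is zero, so $\rho$ is a chain map. On corollas $\rho$ is the identity of $\k$. Since $\rho(y\circ_eu)=\rho(y)$, Proposition~\ref{edge} gives the claim by induction on the number of edges.
\end{proof}

\section{The dual dg operad and Koszulity}\label{s:koszul}

We recall the remaining definitions from \cite[Sections~4 and~9]{BM2}, in the case at hand. Let $E$ be the collection equal to $\k u$, in degree $0$ and with the trivial action of isomorphisms, on graphs with one edge, and to $0$ elsewhere. On a graph with two edges $e,f$, the space $\F(E)$ has the basis $u\circ_eu$, $u\circ_fu$. Let $R$ be spanned by the differences
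\[
u\circ_eu-u\circ_fu.
\]
We shall see that $\one=\F(E)/(R)$. This is the binary quadratic presentation used in \cite[Sections~5--7]{BM2}.

Write $s=\up u^*$ for the generator of $\up E^*$. The pairing of $\F(\up E^*)$ with $\F(E)$ on graphs with two edges makes $s\circ_es$, $s\circ_fs$ the dual basis. So $R^\perp$ is spanned by the sums $s\circ_es+s\circ_fs$. The \emph{Koszul dual} of $\one$ is
\[
\one^!:=\F(\up E^*)/(R^\perp).
\]
The \emph{canonical map} $\mathit{can}:\D(\one^!)\to\one$ sends each $\dn s^*$ to $1$ and all other generators to $0$. The operad $\one$ is \emph{Koszul} if this map induces an isomorphism on homology at every graph.

\begin{theorem}\label{main}
Over each of the operadic categories {\tt ggGrc}, {\tt Tr}, {\tt RTr} and {\tt Whe}, the terminal operad $\one$ is binary quadratic, with presentation $\F(E)/(R)$, and is Koszul.
\end{theorem}

\begin{proof}
The degree $0$ part of $C$ is $\F(E)$. Its degree $1$ part is spanned by composites of copies of $u$ with exactly one generator $\dn(ef)$. By \eqref{two} and the Leibniz rule, the boundaries in degree $0$ form the ideal $(R)$. Corollary~\ref{resolution} thus gives
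\[
\F(E)/(R)=H_0(C)\cong\one.
\]

Next consider the operad map $\F(\up E^*)\to\K\ot\F(E)$ that sends $s$ to $e\ot u$ on a graph with the single edge $e$. By \eqref{freeformula}, both sides have bases indexed by the nestings all of whose pieces have one edge. The map matches these bases up to sign, so it is an isomorphism. It takes
\[
s\circ_es+s\circ_fs\quad\text{to}\quad fe\ot(u\circ_eu-u\circ_fu),
\]
and hence $R^\perp$ onto $\K\ot R$. The components of $\K$ are one-dimensional and its compositions are bijective, so the ideal generated by $\K\ot R$ is $\K\ot(R)$. Therefore
\[
\one^!\cong\K\ot\big(\F(E)/(R)\big)\cong\K,
\]
with $s$ corresponding to $e$. This identifies $\D(\one^!)$ with $C$ and $\mathit{can}$ with $\rho$, which is a quasi-isomorphism by Corollary~\ref{resolution}.
\end{proof}

\appendix
\section{Ordered graphs}\label{app}

In this appendix we check that the notions used above are those of~\cite{BM2}. For modular graphs, the corresponding comparison with the hyperoperads of~\cite{GeK} is also noted in \cite[Section~5]{BM2}.

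By \cite[Sections~3 and~4]{BM1}, an object of any of the four categories is a graph in our sense with three kinds of linear orders. There is an order of the vertices, a \emph{local} order of the half-edges at each vertex, and a \emph{global} order of the legs. In {\tt RTr} the root and the outgoing half-edges come first. A morphism collapses connected subgraphs to vertices and preserves the global order. Its fiber over a vertex is the subgraph collapsed there, with the global order given by the local order at that vertex. These definitions have three immediate consequences.

\begin{itemize}
\item[(a)] The isomorphisms are the isomorphisms of graphs that preserve the global order.
\item[(b)] The local terminal objects are the corollas. The fibers of the maps from $\Gamma$ to corollas are the graphs $\Gamma^\sigma$ obtained from $\Gamma$ by changing the global order.
\item[(c)] An elementary morphism, that is, one which is order-preserving on vertices and has a single nontrivial fiber, collapses a nest $T$. Its fiber is $\Gamma_T$ and its target is $\Gamma/T$. Every nest, and every pair of compatible nests, can be collapsed by such morphisms once the vertices are ordered so that the nests occupy intervals.
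\end{itemize}

A Markl operad $M$ in the sense of \cite[Subsection~1.2]{BM2} is a presheaf on isomorphisms with a product $\circ_\phi$ for each elementary morphism $\phi$. The products satisfy two associativity axioms, (i) and (ii), and are equivariant under isomorphisms of elementary morphisms.

Suppose $M$ is $1$-connected and strictly unital. The first condition identifies $M(c)$ with $\k$ for each corolla $c$. By (b), the second says that composition with $1\in M(c)$ is the identity $M(\Gamma^\sigma)=M(\Gamma)$. Equivariance for maps to $c$ shows that an isomorphism acts in the same way before and after a change of the global order. By (a), all isomorphisms of underlying graphs therefore act, and $M$ is a collection in our sense.

Axiom (i), applied to $\Gamma\xrightarrow{\phi}\Gamma'\to c$ and $1\in M(c)$, shows that $\circ_\phi$ is also independent of the global order. By (c) and equivariance, it is a natural operation $\circ_T$ depending only on the collapsed nest. Axioms (i) and (ii) then become \eqref{seq} and \eqref{par}. Conversely, an operad as in Definition~\ref{operad} gives a strictly unital $1$-connected Markl operad by ignoring the orders.

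Likewise, the $1$-connected collections of~\cite{BM2} are the presheaves that vanish on corollas and are unchanged by a change of the global order. These are our collections, so the free operads agree by their universal property.

Finally, the cobar differential and the quadratic pairing of~\cite{BM2} are indexed by isomorphism classes of diagrams $\Gamma\cong\Gamma_1\to\Gamma_2$, where the arrow is elementary and $\Gamma_2$ has an edge. By (a) and (c), two such diagrams are isomorphic exactly when they collapse the same edges of $\Gamma$. The classes are thus the proper nests of $\Gamma$, as in Sections~\ref{s:cobar} and~\ref{s:koszul}.

\end{document}
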